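\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\C}{\mathbb{C}}

\numberwithin{equation}{section}

\begin{document}

\title[A diagonal argument for translation operators]{A diagonal argument for the non-existence of common hypercyclic entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $(\la_n)$ be non-zero complex numbers with $\liminf_n|\la_{n+1}|/|\la_n|>2$. Costakis, Tsirivas and Vlachou showed that, for every entire function $f$, each non-degenerate segment in $\C\setminus\{0\}$ contains a point $b$ for which the translates $f(z+\la_nb)$ are not dense among entire functions. We give a short proof, in which $b$ is the limit of an explicit recursion that reads one value of $f$ at each step. A variant covers the range $\liminf_n|\la_{n+1}|/|\la_n|>1$, which Bayart treated for positive sequences.
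\end{abstract}

\maketitle

\section{Introduction}

We write $\ch(\C)$ for the space of entire functions, with uniform convergence on compact sets, and $T_b$ for the translation $T_b(f)(z)=f(z+b)$. Birkhoff \cite{Bir} discovered that the translates $f(z+n)$, $n=1,2,\ldots$, of a single entire function can approximate every element of $\ch(\C)$. More generally, a function $f$ is \textit{hypercyclic} for a sequence $(S_n)$ of operators on $\ch(\C)$ if $\{S_n(f):n=1,2,\ldots\}$ is dense, and $HC(\{S_n\})$ is the set of such functions.

If $|\la_n|\to+\infty$, then $HC(\{T_{\la_nb}\})$ is residual for each $b\neq0$, so countably many of these sets always have a common element. Costakis \cite{Cos} asked about the whole family.

\smallskip
{\bf Question} \cite{Cos}. \textit{If $|\la_n|\to+\infty$, must some entire function be hypercyclic for $(T_{\la_nb})$ simultaneously for all $b\neq0$?}
\smallskip

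The answer is yes for $\la_n=n$, by Costakis and Sambarino \cite{CS}, and more generally when $|\la_{n+1}|/|\la_n|\to1$, by Tsirivas \cite{Tsi}. In general it is no. This is the content of the following theorem, for which we give a simpler proof.

\begin{thm}[Costakis, Tsirivas and Vlachou \cite{CTV}]\label{main}
Suppose that the non-zero complex numbers $\la_1,\la_2,\ldots$ satisfy
\[
\liminf_{n\to+\infty}\frac{|\la_{n+1}|}{|\la_n|}>2 .
\]
If $I\subseteq\C\setminus\{0\}$ is a non-degenerate line segment, then
\[
\bigcap_{b\in I}HC(\{T_{\la_nb}\})=\emptyset .
\]
A fortiori, the intersection over all $b\in\C\setminus\{0\}$ is empty.
\end{thm}

The proof in \cite{CTV} considers the sets $V_n$ of parameters $b$ for which $f(z+\la_nb)$ is close to $z$ on a large disk. These sets are shown to be open and to consist of small, well separated clusters. If the theorem failed, finitely many of them would cover $I$, and combinatorial lemmas on intervals rule out such a cover. Bayart \cite[Theorems 1.2 and 4.4]{Bay} later replaced $2$ by $1$ for increasing positive sequences, in the wider setting of operator groups. He also reduces the question to a covering problem. He then shows, by induction over blocks of indices, that an interval always remains uncovered.

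From \cite{CTV} we keep the test function $z$ and the plan of locating $b$ one scale at a time. The new point is that each scale can be settled by looking at one value of $f$. If $f(z+\la_nb)$ is close to $z$ on a disk containing $\la_n(c-b)$, then $|f(\la_nc)|$ is close to $|\la_n||b-c|$. Thus $f$ predicts the distance from $c$ to $b$. We walk along $I$ and, as in Cantor's diagonal argument, make every prediction false: we step forward when the predicted distance is small, and stand still when it is large. The sets $V_n$, the finite subcover and the lemmas on intervals are no longer needed. Only the triangle inequality and a geometric series are used.

Allowing more than two step lengths gives the next statement, which is not needed for Theorem \ref{main}.

\begin{thm}\label{ext}
Let $|\la_n|\to+\infty$, and suppose that there is a positive integer $M$ such that, for each $k=0,1,\ldots$, at most $M$ indices $n$ satisfy $2^k\le|\la_n|<2^{k+1}$. Then the conclusion of Theorem \ref{main} holds.
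\end{thm}

This applies whenever $\liminf_n|\la_{n+1}|/|\la_n|>1$. Indeed, there are then $n_0$ and $r$ such that $|\la_{n'}|\ge2|\la_n|$ for $n\ge n_0$ and $n'\ge n+r$, and we may take $M=n_0+r$. So Theorem \ref{ext} contains Bayart's result in the case of translations on $\ch(\C)$; we do not treat general groups. The device of grouping the indices into blocks is taken from \cite{Bay}. It is also familiar from work on Erd\H{o}s's problem about fractional parts of lacunary sequences, solved by Pollington \cite{Pol} and de Mathan \cite{Mat}.

\section{An elementary lemma}

We first record that false predictions prevent hypercyclicity.

\begin{lem}\label{L}
Let $f\in\ch(\C)$, $b\in\C\setminus\{0\}$ and $R,\de>0$. Suppose that for every large $n$ there is $c_n\in\C$ with
\[
|\la_n||b-c_n|\le R\quad\text{and}\quad\Big|\,|f(\la_nc_n)|-|\la_n||b-c_n|\,\Big|\ge\de .
\]
Then $f\notin HC(\{T_{\la_nb}\})$.
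\end{lem}

\begin{proof}
The point $z_n=\la_n(c_n-b)$ satisfies $|z_n|\le R$ and
\[
|f(z_n+\la_nb)-z_n|=|f(\la_nc_n)-z_n|\ge\de .
\]
So only finitely many of the functions $T_{\la_nb}(f)$ lie in the non-empty open set $\{g\in\ch(\C):\sup_{|z|\le R}|g(z)-z|<\de\}$. Since $\ch(\C)$ has no isolated points, these translates are not dense.
\end{proof}

In both proofs below we pass to a subsegment and assume that
\[
I=\{a+tu:0\le t\le L\},\qquad\text{where } |u|=1,\ L>0 .
\]

\section{Proof of Theorem \ref{main}}

Let $f\in\ch(\C)$. Choose $\ell>2$ and $m$ such that $|\la_{n+1}|\ge\ell|\la_n|$ for $n\ge m$ and $2/|\la_m|\le L$. Define $\de>0$ by $1/(\ell-1)=1-2\de$. Summing a geometric series gives
\begin{equation}\label{tail}
\sum_{j>n}\frac1{|\la_j|}\le\frac{1-2\de}{|\la_n|}\qquad(n\ge m).
\end{equation}
Put $b_m=a$ and, for $n\ge m$,
\[
b_{n+1}=
\begin{cases}
b_n+u/|\la_n| & \text{if } |f(\la_nb_n)|<1-\de,\\[2pt]
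b_n & \text{if } |f(\la_nb_n)|\ge1-\de .
\end{cases}
\]
All steps are in the direction $u$, and by \eqref{tail} their total length is at most $2/|\la_m|\le L$. Hence $(b_n)$ converges to a point $b\in I$. Let $n\ge m$.

\smallskip
{\bf Case 1:} $|f(\la_nb_n)|<1-\de$. The $n$-th step is taken, so \eqref{tail} gives
\[
1\le|\la_n||b-b_n|\le2 .
\]

{\bf Case 2:} $|f(\la_nb_n)|\ge1-\de$. The $n$-th step is omitted, so \eqref{tail} gives
\[
|\la_n||b-b_n|\le1-2\de .
\]

In both cases $|\la_n||b-b_n|$ is at most $2$ and differs from $|f(\la_nb_n)|$ by at least $\de$. By Lemma \ref{L}, $f\notin HC(\{T_{\la_nb}\})$. \qed

\section{Proof of Theorem \ref{ext}}

Let $f\in\ch(\C)$. Choose a positive integer $s$ so large that $Q=2^s$ and $p=Ms$ satisfy
\begin{equation}\label{tail2}
\sum_{i\ge1}pQ^{-i}=\frac p{Q-1}\le\frac12 .
\end{equation}
For $j\ge0$, the block $B_j=\{n:Q^j\le|\la_n|<Q^{j+1}\}$ has at most $p$ elements. Fix an integer $m\ge0$ with $(p+1)Q^{-m}\le L$ and put $b_m=a$.

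Given $b_j$, where $j\ge m$, consider the numbers
\[
r_n=\frac{Q^j}{|\la_n|}\,|f(\la_nb_j)|,\qquad n\in B_j .
\]
One of the $p+1$ disjoint intervals $(d-\frac14,d+\frac34)$, $d=0,1,\ldots,p$, contains none of them. Call the corresponding integer $d_j$, and set
\[
b_{j+1}=b_j+d_jQ^{-j}u .
\]
By \eqref{tail2} and the choice of $m$, the sequence $(b_j)$ converges to a point $b\in I$, and
\[
d_j\le Q^j|b-b_j|\le d_j+\tfrac12\qquad(j\ge m).
\]
For $j\ge m$ and $n\in B_j$ we therefore have $|\la_n||b-b_j|\le Q(p+1)$ and
\[
\Big|\,|f(\la_nb_j)|-|\la_n||b-b_j|\,\Big|
=\frac{|\la_n|}{Q^j}\,\Big|\,r_n-Q^j|b-b_j|\,\Big|\ge\frac14 .
\]
Every large $n$ lies in some $B_j$ with $j\ge m$. Lemma \ref{L}, with $c_n=b_j$ for $n\in B_j$, shows that $f\notin HC(\{T_{\la_nb}\})$. \qed

\end{document}
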